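\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TC}{\operatorname{TC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{conjecture*}{The $4\pi$ Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The $4\pi$ Conjecture for Bimodal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10, Secondary 49Q05, 53A04}
\keywords{Minimal surfaces, total curvature, critical points}

\begin{document}

\begin{abstract}
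We show that if every nonzero linear function has at most four critical points (counting multiplicity) on a smooth Jordan curve in $\RR^3$, then the curve bounds exactly one orientable minimal surface, an embedded disk. This proves the $4\pi$ Conjecture for an open set of curves, some of which also bound minimal M\"obius strips.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a Jordan curve in $\RR^3$ with total curvature $\TC(\Gamma)<4\pi$. Three things are known about the compact, possibly branched, minimal surfaces with boundary $\Gamma$:
\begin{enumerate}[\upshape(1)]
\item\label{nitsche-item} If $\Gamma$ is smooth, then exactly one of them is a disk. (See~\cite{nitsche}, and also \cite{meeks-yau} and~\cite{alls}.)
\item\label{eww-item} If $\Gamma$ is piecewise smooth, then each of them is embedded up to and including the boundary, with no interior branch points. If $\Gamma$ is smooth, then each is a smoothly embedded manifold with boundary. (See~\cite[\S\S2--4]{eww}.)
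\item\label{my-item} If $\Gamma$ is smooth and extremal (i.e., lies on the boundary of its convex hull), then the disk is the only one. (See~\cite{meeks-yau}.)
\end{enumerate}

Ekholm, White, and Wienholtz~\cite{eww} showed that~\eqref{my-item} fails for nonextremal curves: $\Gamma$ can bound a minimal M\"obius strip. The orientable case is a well-known open problem, attributed in~\cite{meeks-perez} to Meeks--Yau and Nitsche:

\begin{conjecture*}
A smooth Jordan curve in $\RR^3$ of total curvature at most $4\pi$ bounds only one compact orientable minimal surface, and that surface is an embedded disk.
\end{conjecture*}

Apart from~\eqref{my-item}, the closest published result appears to be Tinaglia's bound~\cite{tinaglia} for the genus in terms of the geometry of $\Gamma$.

Let $\mu(\Gamma,v)$ be the number of local maxima on $\Gamma$ of the function $x\mapsto v\cdot x$. By Milnor's formula~\cite{milnor},
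\begin{equation}\label{milnor-formula}
  \TC(\Gamma)=\frac12\int_{|v|=1}\mu(\Gamma,v)\,dv.
\end{equation}
Thus the hypothesis of the conjecture is that linear functions have at most two local maxima \emph{on average}. We prove the conjecture when the bound holds in every direction, in the following nondegenerate sense.

\begin{definition}\label{bimodal-definition}
A smoothly embedded closed curve $\gamma:\RR/2\pi\ZZ\to\RR^3$ is {\bf bimodal} if, for each $v\ne0$, the function $v\cdot\gamma'$ has at most four zeros, counting multiplicity.
\end{definition}

Bimodal curves form an open set, and they have total curvature less than $4\pi$ (Lemma~\ref{bimodal-lemma}).

\begin{theorem}\label{main-theorem}
A bimodal curve bounds exactly one compact orientable minimal surface. That surface is a smoothly embedded disk.
\end{theorem}

(Theorem~\ref{main-theorem} follows from Theorem~\ref{comparison-theorem}, a comparison principle for surfaces of any genus whose mean curvature does not change sign.)

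Orientability cannot be dropped. In \S\ref{mobius-section} we give bimodal curves, with total curvature arbitrarily close to $4\pi$, that bound minimal M\"obius strips. Those curves are not extremal, and no argument that ignores orientability can apply to them.

\begin{corollary}\label{main-corollary}
The minimal disk bounded by a bimodal curve $\Gamma$ is the unique area-minimizing integral current with boundary $\Gamma$. Its Gauss curvature is negative in the interior, and no two interior points have parallel tangent planes.
\end{corollary}

\begin{remark}
We do not prove the full $4\pi$ Conjecture. A curve of total curvature less than $4\pi$ may have three or more local maxima in some directions, and then the key step, Theorem~\ref{ear-theorem}, is not available.
\end{remark}

Counts of boundary extrema also appear in the Morse--Rad\'o theory of Hoffman, Mart\'in, and White~\cite{hmw}. They study a minimal surface $M$ by comparing it with a one-parameter family of minimal surfaces, the level sets of a function $F$, and they control the tangencies by counting extrema of $F$ on the boundary. In particular, by~\cite[Theorem~1]{hmw}, if $F$ is linear and if $F|\partial M$ has a finite set $Q$ of local minima, then the number $\mathsf{N}(F|M)$ of interior critical points, counting multiplicity, satisfies
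\begin{equation}\label{hmw-inequality}
  \mathsf{N}(F|M)\le |Q|-\chi(M).
\end{equation}
For bimodal curves, $|Q|\le2$. That does not bound the genus, since a surface of large genus may simply have many tangencies with parallel planes.

We use the bound $|Q|\le 2$ differently, to build a family of leaves. It lets us take apart a polygon near $\Gamma$, one supporting triangle at a time. The leaves are the minimal disks spanning the intermediate polygons. These disks may pass through $M$, and they need not be the level sets of any function on $\RR^3$. The role of $F$ is played by a winding number, to which Rad\'o's maximum principle argument applies. The conclusion is that the minimal disk lies on the positive side of $M$. Reversing the orientation puts it on the negative side.

Trapping $M$ between two disks and then applying~\eqref{nitsche-item} is the strategy of Meeks and Yau~\cite{meeks-yau}. They find the disks by minimizing area in the two pieces into which $M$ divides the convex hull. For nonextremal curves, $M$ need not divide the convex hull, and the construction below replaces that step.

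The paper is organized as follows. Sections~\ref{curve-section} and~\ref{ear-section} concern curves and polygons. In \S\ref{winding-section} we fix a surface and attach it to a polygon. In \S\ref{barrier-section} we construct a polyhedral disk on the positive side of the surface, and in \S\ref{sliding-section} we deform that disk to a minimal disk. The main results are deduced in \S\ref{proof-section}.

\section{Bimodal Curves}\label{curve-section}

\begin{lemma}\label{bimodal-lemma}
Suppose that $\Gamma$ is bimodal. Then
\begin{enumerate}[\upshape(1)]
\item every curve sufficiently $C^\infty$-close to $\Gamma$ is bimodal,
\item every plane meets $\Gamma$ in at most four points, and
\item $\TC(\Gamma)<4\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\gamma_j\to\gamma$ smoothly, that unit vectors $v_j$ converge to $v$, and that $v_j\cdot\gamma_j'$ has at least five zeros, counting multiplicity. By Rolle's Theorem, so does $v\cdot\gamma'$. This proves (1). Rolle's Theorem also gives (2).

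By (2), no arc of $\Gamma$ is planar. Hence $\gamma',\gamma'',\gamma'''$ are linearly independent at some $t_0$. Let $v\neq 0$ be perpendicular to $\gamma'(t_0)$ and $\gamma''(t_0)$. Then $v\cdot\gamma'$ has a zero of order exactly two at $t_0$. We can remove that zero by adding a small multiple of $\gamma'(t_0)$ to $v$, after which at most two zeros remain. Thus $\mu(\Gamma,\cdot)=1$ on an open set. Since $\mu(\Gamma,\cdot)\le 2$ everywhere, (3) follows from~\eqref{milnor-formula}.
\end{proof}

Let $P$ be an oriented closed polygon with vertices $p_1,\dots,p_n$, indexed cyclically, and with edge vectors $e_i=p_{i+1}-p_i$. A {\bf subpolygon} is obtained by deleting some of the vertices. We say that $P$ is {\bf generic} if no four vertices are coplanar and if, in each subpolygon with at least four vertices, any three distinct edge vectors are linearly independent. A generic polygon is a Jordan curve.

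\begin{lemma}\label{generic-lemma}
A bimodal curve has generic inscribed polygons of arbitrarily small mesh. If $P$ is such a polygon, or a subpolygon of one, then $\TC(P)<4\pi$, and $\mu(P,v)\le2$ for each $v$ that is not perpendicular to an edge.
\end{lemma}

\begin{proof}
Given two or three edges of a polygon with at least four vertices, some vertex belongs to exactly one of them. If the other edge vectors are independent, then linear dependence confines that vertex to a line or a plane, and hence to a finite subset of the curve. Applying this first to pairs and then to triples of edges, we see that genericity is an open and dense condition.

Replacing an arc by a chord does not increase $\mu$, and therefore does not increase total curvature. This gives the remaining assertions.
\end{proof}

\section{Ears}\label{ear-section}

Let $b_i=e_{i-1}\times e_i$. This is the positive normal to the oriented triangle with vertices $p_{i-1},p_i,p_{i+1}$.

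\begin{definition}
That triangle is an {\bf upper ear} of $P$ if
\[
  b_i\cdot(p_j-p_i)<0
\]
for every other vertex $p_j$. We call $p_i$ the {\bf tip} and the segment $p_{i-1}p_{i+1}$ the {\bf base} of the ear.
\end{definition}

Thus an upper ear is a face of the convex hull of $P$ whose normal points outward. The following result belongs to the family of four-vertex theorems for space polygons (compare~\cite{sedykh}), and its proof uses a classical duality argument.

\begin{theorem}\label{ear-theorem}
If $P$ is a generic polygon with at least four vertices, inscribed in a bimodal curve, then $P$ has an upper ear.
\end{theorem}

\begin{proof}
Let $\tau_i=\det(e_{i-1},e_i,e_{i+1})$. By genericity, $\tau_i\ne0$.

\begin{claim}\label{torsion-claim}
The $\tau_i$ do not all have the same sign.
\end{claim}

\begin{proof}[Proof of Claim~\ref{torsion-claim}]
Suppose that they do. After a reflection, we may assume that they are positive. Let $\alpha_i$ be the shorter great circle arc from $b_i/|b_i|$ to $b_{i+1}/|b_{i+1}|$. At each interior point $v$ of $\alpha_i$,
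\[
  v\cdot e_{i-1}>0,\qquad v\cdot e_i=0,\qquad v\cdot e_{i+1}>0.
\]
Note that $2\mu(P,v)$ is the number of sign changes in the cyclic sequence $(v\cdot e_l)$.

Suppose that two nonconsecutive arcs $\alpha_i$ and $\alpha_j$ meet at $v$. By genericity, $v\cdot e_l\ne0$ for $l\ne i,j$, so $v$ is an interior point of both arcs. By moving $v$ slightly, we can prescribe the signs of $v\cdot e_i$ and $v\cdot e_j$ independently. Changing both from positive to negative increases $\mu$ by $2$. Since $\mu\ge1$, we get a direction with $\mu\ge3$, which is impossible.

Hence the $\alpha_i$ form a simple closed spherical polygon. Since
\[
  b_i\times b_{i+1}=\tau_ie_i \qquad\text{and}\qquad b_{i-1}\cdot e_i=\tau_{i-1}>0,
\]
this polygon turns left at every vertex. Therefore the region to its left is convex, and lies in each of the hemispheres $\{v: v\cdot e_i\ge0\}$. Consequently $b_1\cdot e_i\ge0$ for all $i$, with strict inequality for $i=2$. That is impossible, because $\sum_ie_i=0$.
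\end{proof}

By the claim, there is an $i$ with $\tau_{i-1}>0>\tau_i$. Let $\ell(x)=b_i\cdot(x-p_i)$. Then
\[
  \ell(p_{i-2})=-\tau_{i-1}<0,\qquad \ell(p_{i+2})=\tau_i<0.
\]
Suppose that $\ell(p_j)>0$ for some vertex $p_j$. Perturb $\ell$ to an affine function that is positive at $p_{i\pm1}$ and negative at $p_i$. The perturbed function changes sign at least six times on $P$, so it has at least three local maxima. This contradicts Lemma~\ref{generic-lemma}. Thus $p_i$ is the tip of an upper ear.
\end{proof}

\section{Winding Numbers}\label{winding-section}

If a surface is oriented by a unit normal $\nu$, we call the side into which $\nu$ points the {\bf upper side}, and we write the mean curvature vector as $h\nu$. We will repeatedly use the following form of the maximum principle:
\begin{equation}\label{maximum-principle}
\parbox{0.82\textwidth}{\emph{A minimal surface cannot touch a surface with $h>0$ from the upper side at a point interior to both.}}
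\end{equation}

For a compact $2$-cycle $C$ in $\RR^3$, let $w(C)$ be its winding number. This is a locally constant, integer-valued function on the complement of $C$ that vanishes outside the convex hull of $C$. It drops by $1$ when we cross a sheet of $C$ from its lower side to its upper side. Its value at a point off $C$ is unchanged by uniformly small deformations of $C$. Inequalities for winding numbers are understood to hold wherever they are defined.

For the rest of this section, and throughout \S\ref{barrier-section} and \S\ref{sliding-section}, we assume:
\begin{enumerate}[\upshape(h1)]
\item $\Sigma$ is a compact, smoothly embedded, oriented surface with $h>0$ everywhere.
\item The boundary $\Gamma$ of $\Sigma$ is a bimodal curve, parametrized by $\gamma$.
\end{enumerate}

Extend $\Sigma$ slightly past $\Gamma$, and let $F$ be the signed distance to the extended surface, positive on the upper side. Choose $r>0$ so small that, in the tube
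\[
  U=\{x:\dist(x,\Gamma)<r\},
\]
the function $F$ is smooth, its level sets have $h>0$ with respect to $\nabla F$, and the surfaces at constant distance from $\Gamma$ are smooth and have $h>0$ with respect to the inward normal. By~\eqref{maximum-principle}, if $D$ is a minimal surface, then
\begin{equation}\label{two-principles}
\parbox{0.82\textwidth}{\emph{at interior points of $D$ in $U\setminus\Gamma$, the function $F|D$ has no local minimum, and $\dist(\cdot,\Gamma)|D$ has no local maximum.}}
\end{equation}

Fix $\eta\in(0,r/3)$ so small that the curve $\gamma+\eta\nu$ is bimodal and that the strip
\[
  \{\gamma(t)+\sigma\eta\,\nu(\gamma(t)):0\le\sigma\le1\}
\]
is embedded and meets $\Sigma$ only along $\Gamma$. Let
\[
  Z=\{x:\dist(x,\Gamma)\le2\eta\}.
\]
Let $P$ be a generic polygon inscribed in $\gamma+\eta\nu$, parametrized by linear interpolation. Join corresponding points of $\Gamma$ and $P$ by segments to form a ruled strip $S$, and let
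\[
  \Sigma'=\Sigma\cup S.
\]
As the mesh of $P$ tends to $0$, the parametrization of $S$ converges in $W^{1,\infty}$ to that of the smooth strip above. Thus we can choose $P$ so that
\begin{enumerate}[\upshape(s1)]
\item $\Sigma'$ is an embedded, oriented Lipschitz surface with boundary $P$,
\item $S\subset Z$, and $F\ge0$ on $S$, and
\item at each point of $\Gamma$, the lower side of $\Sigma'$ contains a wedge of angle greater than $\pi$, asymptotically at that point.
\end{enumerate}
(The strip rises from $\Sigma$ at nearly a right angle, so the lower side has angle close to $3\pi/2$.)

\section{A Polyhedral Barrier}\label{barrier-section}

Let $P^0=P$. By Theorem~\ref{ear-theorem}, we can define polygons $P^1,\dots,P^m$ inductively by choosing an upper ear $T^k$ of $P^{k-1}$ and deleting its tip, until $P^m$ is a triangle. Let $K^k$ be the convex hull of $P^k$, let $\Pi^k$ be the plane of $T^k$, and let
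\[
  E^k=T^1\cup\dots\cup T^k.
\]
Note that $K^{k-1}$ lies in the closed lower side of $\Pi^k$, and that $T^k\cap K^k$ is the base of $T^k$. Consequently,
\begin{equation}\label{embedded-fact}
\parbox{0.82\textwidth}{\emph{if $A\subset K^k$ is an embedded disk with boundary $P^k$, then $E^k\cup A$ is an embedded disk with boundary $P$.}}
\end{equation}
In particular, the ears together with the last triangle form an embedded disk.

Outside $K^k$, we define
\[
  N^k=w(E^k+A-\Sigma'),
\]
where $A$ is any $2$-chain in $K^k$ with boundary $P^k$. The choice of $A$ does not matter. It follows that $N^k=N^{j}$ outside $K^j$ if $j<k$.

\begin{theorem}\label{barrier-theorem}
For $0\le k\le m$, we have $N^k\ge0$ outside $K^k$.
\end{theorem}

\begin{proof}
Assume that the assertion holds for all smaller indices, and let $V=\{N^k<0\}$. This is a bounded open subset of $\RR^3\setminus K^k$.

\begin{claim}\label{component-claim}
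$V$ is a union of components of $\RR^3\setminus(\Sigma'\cup K^k)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{component-claim}]
It suffices to show that $N^k\ge0$ near each point $x$ of $E^k\setminus(\Sigma'\cup K^k)$. Near $x$, the set $E^k$ is an embedded polyhedral surface without boundary. Thus $N^k$ takes a value $c$ on its upper side and the value $c+1$ on its lower side.

Let $j$ be the least index with $x\in T^j$. The ears $T^j,\dots,T^k$ lie in $K^{j-1}$. Hence a small half-ball at $x$ above $\Pi^j$ lies on the upper side of $E^k$, and it is disjoint from $K^{j-1}$. In that half-ball, $N^k=N^{j-1}\ge0$. So $c\ge0$.
\end{proof}

Suppose that $V$ is not empty. Choose a closed ball that contains $K^k$ but does not contain $V$, and let $x$ be a point of $\overline V$ farthest from its center. Then $x\notin K^k$, and $\overline V$ lies in a closed ball $B$ with $x\in\partial B$. By the claim, $x\in\Sigma'$. Choose a small neighborhood $W$ of $x$, disjoint from $K^k$, such that $W\setminus\Sigma'$ has one component if $x\in P$ and two components otherwise. By the claim again, $V$ contains one of those components.

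{\bf Case 1}: $x\in P$. Then $x$ is in the interior of $\overline V$, which is impossible.

{\bf Case 2}: $x\in S\setminus(\Gamma\cup P)$. Then $\overline V$ contains $\Sigma'\cap W$, and therefore contains a segment with $x$ in its interior. This is impossible, since $\overline V\subset B$.

{\bf Case 3}: $x\in\Sigma$. Since $h>0$, no open subset of $\Sigma$ is planar. Thus there is an interior point of $\Sigma$ in $W$ that is not in $E^k$. Near that point, $N^k$ is smaller on the lower side of $\Sigma$ than on the upper side. So $V$ must contain the lower side of $\Sigma'$ in $W$, and hence that side lies in $B$. If $x\in\Gamma$, this contradicts (s3). If $x\notin\Gamma$, then $\Sigma$ touches $\partial B$ from inside with $\nu$ pointing outward. But then $h(x)<0$, contrary to (h1).
\end{proof}

\section{Sliding}\label{sliding-section}

We now restore the ears in reverse order. At stage $k$ (for $k=m,\dots,1$), insert a vertex $q$ at the midpoint of the base of $T^k$, and move it along the median to the tip. This deforms $P^k$ to $P^{k-1}$. The stages together give a continuous family of Jordan polygons $P_s$, $0\le s\le1$, with
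\[
  P_0=P^m,\qquad P_1=P.
\]
During stage $k$, the polygon $P_s$ can be obtained from $P^{k-1}$ by cutting off two corners in succession. Therefore $\TC(P_s)<4\pi$.

Let $E_s$ be the closed region that has not yet been swept out. During stage $k$, it consists of $E^{k-1}$ together with the closure of the part of $T^k$ outside the triangle spanned by $q$ and the base. Thus $\partial E_s=P-P_s$, and $P_s\subset P\cup E_s$.

By Lemma~\ref{continuum-lemma} in the Appendix, there is a compact, connected set $\Aa$ of pairs $(s,D)$ such that $D$ is a parametrized minimal disk with boundary $P_s$, and such that every $s\in[0,1]$ occurs. Each such $D$ is embedded, by fact~\eqref{eww-item} of the Introduction, and it lies in the convex hull of $P_s$. That convex hull meets the remaining part of $T^k$ only in the two edges at $q$. Hence, by~\eqref{embedded-fact},
\[
  \Delta=E_s\cup D
\]
is an embedded disk with boundary $P$. We associate to $(s,D)$ the function and the open set
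\[
  N=w(\Delta-\Sigma'),\qquad V=\{N<0\}.
\]

\begin{lemma}\label{local-lemma}
Suppose that $(s,D)\in\Aa$ and that $x\notin S$. Then there is an integer $c$ such that, in a sufficiently small ball $B'$ about $x$, the following hold.
\begin{enumerate}[\upshape(1)]
\item\label{formula-item} $N=c+\alpha+\beta$, where $\alpha$ is the indicator function of the upper side of $\Sigma$ and $\beta$ is the indicator function of the lower side of $\Delta$. (We take $\alpha=0$ if $x\notin\Sigma$, and $\beta=0$ if $x\notin\Delta$.)
\item\label{attained-item} Every neighborhood of $x$ contains a nonempty open set on which $\alpha=\beta=0$.
\item\label{ear-item} If $x\in E_s$, then $c\ge0$.
\item\label{stable-item} If $(s_i,D_i)\to(s,D)$ in $\Aa$, then the corresponding functions $N_i$ satisfy $N_i\ge c$ in $B'$ for all large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x\notin S$, the point $x$ is not on the boundary of $\Sigma$ or of $\Delta$. Suppose that $x\in\Delta$, and let $B$ be a small open ball about $x$. The component of $\Delta\cap B$ through $x$ is a connected surface, properly embedded in $B$, so it divides $B$ into two sides. A much smaller ball $B'$ meets no other component. The same is true for $\Sigma$. Assertion~\eqref{formula-item} now follows from the jump property of winding numbers.

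Assertion~\eqref{attained-item} is clear unless $x\in\Sigma\cap\Delta$. If $x$ is an interior point of $D$ and if the upper side of $D$ missed the lower side of $\Sigma$, then $D$ would touch $\Sigma$ from above, contrary to~\eqref{maximum-principle}.

Now suppose that $x\in E_s$, and let $T^j$ be the first ear that contains $x$. As in Claim~\ref{component-claim}, a small half-ball at $x$ above $\Pi^j$ lies on the upper side of $\Delta$, and in that half-ball, $N=N^{j-1}\ge0$ by Theorem~\ref{barrier-theorem}. If $x\in\Sigma$, then the lower side of $\Sigma$ meets every such half-ball. For otherwise $\Pi^j$ would touch $\Sigma$ from above, contrary to~\eqref{maximum-principle}. This proves \eqref{attained-item} and~\eqref{ear-item}.

If $x\notin\Delta$, then $N_i=N$ near $x$ for large $i$, and~\eqref{stable-item} holds. Suppose that $x\in\Delta$. The disks $\Delta_i=E_{s_i}\cup D_i$, suitably parametrized, converge uniformly to the embedding $\Delta$. Hence, if $B'$ is small enough, $\Delta_i\cap B'$ lies in a single component of $\Delta_i\cap B$ for all large $i$. It follows that $N_i-\alpha$ takes at most two values in $B'$, and that those values are consecutive. Fix two points of $B'\setminus(\Sigma\cup\Delta)$, one on each side of $\Delta$. At these points, $N_i=N$ for large $i$. So the two values are $c$ and $c+1$, which proves~\eqref{stable-item}.
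\end{proof}

\begin{lemma}\label{tube-lemma}
Suppose that $(s,D)\in\Aa$. If $\overline V\subset U$, then $V\subset Z$.
\end{lemma}

\begin{proof}
First consider a point $x$ of $\partial V\setminus\Sigma'$. Then $x\in\Delta$. By Lemma~\ref{local-lemma}\eqref{ear-item}, $x\notin E_s$, so $x$ is an interior point of $D$. Near $x$, the set $V$ contains a side of $D$. Thus
\begin{equation}\label{contains-D}
\text{$\overline V$ contains a neighborhood of $x$ in $D$.}
\end{equation}

We claim that $F\ge0$ on $\overline V$. If not, then $F|\overline V$ has a negative minimum at some $x\in\partial V$. By (s2), $x\notin\Sigma'$. By~\eqref{contains-D}, $F|D$ has an interior local minimum at $x$, contrary to~\eqref{two-principles}.

Next, $\overline V$ contains no point of $\Sigma\setminus S$. Indeed, at such a point the integer $c$ of Lemma~\ref{local-lemma} would be negative. By Lemma~\ref{local-lemma}\eqref{attained-item}, $V$ would then contain points on the lower side of $\Sigma$, where $F<0$.

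Finally, suppose that $\dist(\cdot,\Gamma)$ has a maximum greater than $2\eta$ on $\overline V$, attained at $x$. Then $x\in\partial V$ and $x\notin S$, so $x\notin\Sigma'$. By~\eqref{contains-D}, $\dist(\cdot,\Gamma)|D$ has an interior local maximum at $x$. This again contradicts~\eqref{two-principles}.
\end{proof}

\begin{theorem}\label{sliding-theorem}
There is a minimal disk $D$ with boundary $P$ such that $w(D-\Sigma')\ge0$ outside $Z$.
\end{theorem}

\begin{proof}
Let $\Aa'$ be the set of $(s,D)\in\Aa$ for which $V\subset Z$.

If $s=0$, then $D$ is the flat triangle $K^m$, and $N=N^m$. By Theorem~\ref{barrier-theorem}, $V$ is empty. So $\Aa'$ is not empty.

Suppose that $(s_i,D_i)\to(s,D)$ in $\Aa$. At each point not in $\Delta\cup\Sigma'$, we have $N_i=N$ for large $i$. So $\Aa'$ is closed.

Now suppose that $(s,D)\in\Aa'$. At each $x\notin Z$, the integer $c$ of Lemma~\ref{local-lemma} is nonnegative, by assertion~\eqref{attained-item} of that lemma. By assertion~\eqref{stable-item}, $x$ has a neighborhood that is disjoint from $V_i=\{N_i<0\}$ for all large $i$. The $V_i$ lie in a fixed compact set. Hence
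\[
  V_i\subset\{x:\dist(x,\Gamma)\le3\eta\}\subset U
\]
for all large $i$. By Lemma~\ref{tube-lemma}, $V_i\subset Z$. So $\Aa'$ is open.

Since $\Aa$ is connected, $\Aa'=\Aa$. Now take $s=1$, for which $\Delta=D$.
\end{proof}

\section{The Comparison Theorem}\label{proof-section}

\begin{theorem}\label{comparison-theorem}
Suppose that $M$ is a compact, connected, smoothly embedded, oriented surface with $h\ge0$, and that $\Gamma=\partial M$ is bimodal. Let $D$ be the minimal disk with the same oriented boundary. Then
\[
  w(D-M)\ge0.
\]
\end{theorem}

\begin{proof}
Since $M$ is connected and has nonempty boundary, it carries a smooth function $f$ with no critical points. For large $\lambda$, the function $\psi=e^{\lambda f}$ satisfies
\[
  \Delta_M\psi+|A|^2\psi>0,
\]
where $A$ is the second fundamental form. The left side is the first variation of $h$ under the normal variation $\psi\nu$. Thus, for small $\eps>0$,
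\[
  \Sigma_\eps=\{x+\eps\psi(x)\nu(x):x\in M\}
\]
is an embedded surface with $h>0$. Its boundary is bimodal by Lemma~\ref{bimodal-lemma}.

Apply Theorem~\ref{sliding-theorem} to a sequence of these surfaces, with $\eps$, $\eta$, and the mesh of $P$ all tending to $0$. We get polygons $P_j\to\Gamma$, surfaces $\Sigma_j'\to M$, and minimal disks $D_j$ with boundary $P_j$, such that
\[
  w(D_j-\Sigma_j')\ge0
\]
outside tubes that shrink to $\Gamma$. By the compactness statement in the Appendix, a subsequence of the $D_j$ converges uniformly to a minimal disk with boundary $\Gamma$. By Nitsche's theorem, that disk is $D$. At each point not in $D\cup M$, we have $w(D-M)=w(D_j-\Sigma_j')\ge0$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
By Lemma~\ref{bimodal-lemma}, $\TC(\Gamma)<4\pi$. Thus $\Gamma$ bounds a unique minimal disk $D$. Let $M$ be any compact orientable minimal surface with boundary $\Gamma$. It is connected, because $\RR^3$ contains no closed minimal surfaces. By~\cite{eww}, $M$ and $D$ are smoothly embedded.

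Orient them so that they have the same boundary. By Theorem~\ref{comparison-theorem}, $w(D-M)\ge0$. Since $h=0$, the theorem also applies when both orientations are reversed, and then it gives $w(D-M)\le0$. Hence $w(D-M)=0$.

But $w(D-M)$ would jump at any point that belonged to just one of the two surfaces. Therefore $M=D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-corollary}]
By~\cite{hardt-simon}, an area-minimizing integral current with boundary $\Gamma$ is a smoothly embedded, oriented minimal surface. By Theorem~\ref{main-theorem}, it is the disk $D$.

Since $\chi(D)=1$, the inequality~\eqref{hmw-inequality} gives $\mathsf{N}(F|D)\le1$ for every nonzero linear function $F$. Two interior points with parallel tangent planes, or one interior point of zero curvature, would give $\mathsf{N}(F|D)\ge2$.
\end{proof}

\section{M\"obius Strips}\label{mobius-section}

\begin{proposition}
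For small $\eps>0$, the curve
\[
  \gamma_\eps(t)=(\cos2t+\eps\cos t,\ \sin2t,\ \eps\sin t)
\]
is bimodal and bounds an embedded minimal M\"obius strip. Its total curvature tends to $4\pi$ as $\eps\to0$.
\end{proposition}

\begin{proof}
If $\gamma_\eps(t)=\gamma_\eps(t')$ with $t\ne t'$, then the third coordinate gives $t'=\pi-t$, with $\cos t\ne0$. But then the first coordinates differ. So $\gamma_\eps$ is an embedding for small $\eps$. For $v\ne0$, the function $v\cdot\gamma_\eps'$ is a nonzero trigonometric polynomial of degree at most $2$. Thus $\gamma_\eps$ is bimodal. As $\eps\to0$, it converges smoothly to a doubly covered circle, so its total curvature tends to $4\pi$.

The segments from $\gamma_\eps(t)$ to $\gamma_\eps(t+\pi)$ sweep out a M\"obius strip of area $O(\eps)$. The horizontal projection of $\gamma_\eps$ winds twice around the disk of radius $1-\eps$, so every disk spanning $\gamma_\eps$ has area at least $2\pi(1-\eps)^2$. Douglas~\cite{douglas} proved that a Jordan curve bounds a minimal M\"obius strip whenever the infimum of area among M\"obius strips is less than the infimum among disks. The strip is embedded by~\cite{eww}.
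\end{proof}

\appendix

\section{Families of minimal disks}

A {\bf minimal disk} with boundary $C$ is a continuous map of the closed unit disk that is harmonic and weakly conformal in the interior, and whose boundary values parametrize $C$ monotonically. We use the following standard compactness statement (see~\cite{courant}). Suppose that parametrized Jordan curves $C_j$ of bounded length converge uniformly to a Jordan curve $C$. Suppose that $X_j$ are minimal disks with boundary $C_j$, normalized so that three fixed boundary points are mapped to points with distinct limits. Then a subsequence converges uniformly to a minimal disk with boundary $C$. (The energies are bounded by the isoperimetric inequality, and the Courant--Lebesgue Lemma gives equicontinuity.)

\begin{lemma}\label{continuum-lemma}
Let $P_s$ be the polygons of \S\ref{sliding-section}. There is a compact set $\Aa$ of pairs $(s,X)$, connected in the uniform topology, such that $X$ is a minimal disk with boundary $P_s$ and such that every $s\in[0,1]$ occurs.
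\end{lemma}

\begin{proof}
The three vertices of $P_0$ belong to every $P_s$. Parametrize $P_s$ with constant speed, starting from one of them. The edge lengths are bounded below, and the exterior angles are bounded away from $\pi$.

Convolve with a nonnegative smooth kernel of small width $\delta$. This replaces each corner by a convex arc in the plane of that corner. We get smooth Jordan curves $P_s^\delta$, depending continuously on $s$, with
\[
  \TC(P_s^\delta)=\TC(P_s)<4\pi.
\]
By Nitsche's theorem, $P_s^\delta$ bounds a unique minimal disk $X_s^\delta$, which we normalize at the points corresponding to the three vertices. Uniqueness and compactness imply that $X_s^\delta$ depends continuously on $s$.

Let $\delta$ tend to $0$ through a sequence. By the compactness statement, the arcs $\{(s,X_s^\delta):0\le s\le1\}$ all lie in one compact metric space. A subsequence converges in the Hausdorff sense to a compact, connected set $\Aa$, and $\Aa$ has the asserted properties.
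\end{proof}

\end{document}
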